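\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cb}{\mathcal C^\bullet}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Bh}{\mathcal B}
\newcommand{\Ih}{\mathcal I}
\newcommand{\Rh}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\angles}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
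\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notn}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Essential higher operations for global fields]{Essential higher operations in the Galois cohomology of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global field, let $p\ne\operatorname{char}K$ be a prime, and let $q$ be the number of $p$-power roots of unity in $K(\mu_p)$.
P\'al and Quick proved that $m_3$ is nonzero in every minimal $A_\infty$-model of $\Cb(G_K,\Fp)$ if $K$ is a number field with $\mu_p\not\subset K$.
We determine which higher operations have this property.
For $p\ge5$ and every $K$, they are exactly $m_3$ and $m_q$.
For $p=2,3$, we decide every arity except, for some fields, arity four.
For all $K$ and $p$, we construct a minimal model with at most seven nonzero operations, the last of which is $m_{2q}$, and we show that no minimal model stops earlier.
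We also prove that, in every minimal model, $m_3$ is nonzero at almost every prime which splits completely in $K(\mu_p)$, and that this persists under restricted ramification.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with absolute Galois group $G_K$, and let $p$ be a prime.
By Kadeishvili's theorem \cite{Kad}, the algebra $\Cb=\Cb(G_K,\Fp)$ of continuous cochains has a \emph{minimal model}.
This is an $A_\infty$-structure $(m_2,m_3,\dots)$ on its cohomology $\Hb$, together with an $A_\infty$-morphism $f\colon\Hb\to\Cb$ which induces the identity on cohomology.
The operation $m_2$ is the cup product, while the others depend on choices.
Hopkins and Wickelgren \cite{HW} asked, for $p=2$, whether the higher operations can all be made zero, that is, whether $\Cb$ is formal.
Negative answers were given by Positselski \cite{Po} for local fields, by Harpaz and Wittenberg \cite[Example A.15]{GMT} for $\Q$ at $p=2$, and by Merkurjev and Scavia \cite{MS} for certain function fields at every prime.

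For number fields the obstruction is hard to see.
All defined Massey products of classes in $H^1$ vanish \cite{HaW}, and strong Massey vanishing holds if $\mu_p\not\subset K$ \cite{MMRT}.
Nevertheless, P\'al and Quick proved in \cite[Theorem 1.4]{PQ} that $\Cb$ is not $A_3$-formal if $K$ is a number field, $p$ is odd and $\mu_p\not\subset K$.
In \cite{PQ2} they went on to find the order at which formality first fails for Demushkin groups, and the order at which weak formality first fails for these number fields.

Let us call the operation $m_n$ \emph{essential} if it is nonzero in every minimal model.
The theorem of P\'al and Quick says that $m_3$ is essential.
It follows that $\Cb$ is not $A_n$-formal for any $n\ge3$.
This does not tell us whether any later operation is essential, or whether infinitely many operations are needed.
The purpose of this paper is to answer these two questions for global fields.

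\subsection{Main results}

From now on, $K$ is a global field and $p\ne\operatorname{char}K$.
We allow $p=2$, real places, and $\mu_p\subset K$.
We set
\[
q\coloneqq\#\,\mu_{p^\infty}(K(\mu_p)).
\]
Our first result is the list of essential operations.

\begin{theorem}\label{thm:essential}
Let $n\ge3$, and assume $n\ne4$ if $q\le3$.
Then $m_n$ is essential for $\Cb(G_K,\Fp)$ if and only if $n=3$, or $n=q$, or $p=2$ and $n=2q$.
In particular, for $p\ge5$ the essential higher operations are exactly $m_3$ and $m_q$.
\end{theorem}

For $p=3$, the assumption is empty precisely when $K(\mu_3)=K(\mu_9)$, which is the cyclotomic condition in \cite[Theorem 1.3 and Lemma 6.2]{PQ}.
For $q=2$, we also show that $m_4$ is essential if $K(\mu_4)\ne K(\mu_8)$, see Proposition \ref{prop:powers}.
We do not decide whether $m_4$ is essential when $q=3$, or when $q=2$ and $K(\mu_4)=K(\mu_8)$.

Our second result has no exceptions.
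It shows that all but finitely many operations can be removed simultaneously, and it gives the optimal bound.

\begin{theorem}\label{thm:finite}
Let $K$ be a global field and let $p\ne\operatorname{char}K$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The algebra $\Cb(G_K,\Fp)$ has a strictly unital minimal model in which $m_n=0$ unless
$n\in\{2,\,3,\,4,\,q,\,q+1,\,q+2,\,2q\}$.
\item In every minimal model, there are $n\ge2q$ and $a\in H^1$ such that $m_n(a,\dots,a)\ne0$.
\end{enumerate}
\end{theorem}

Let $G$ be the maximal pro-$p$ quotient of $G_K$.
The proof shows that $\Fp[\![G]\!]$ can be defined, on a minimal set of generators, by relations of degree at most $2q$, and that no smaller bound is possible.
This holds although $G^{\mathrm{ab}}$ has torsion of unbounded order.

\begin{example}
For $K=\Q$ we have $q=p$, so the shortest minimal models end with $m_{2p}$.
The algebra $\Cb(G_\Q,\F_2)$ has a minimal model whose only nonzero operations are $m_2$, $m_3$ and $m_4$, and all three are essential.
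\end{example}

Our third result strengthens the statement about $m_3$ itself.
Let $P$ be the set of finite places $v\nmid p$ with $\mu_p\subset K_v$.
These are the finite places prime to $p$ with $H^2(K_v,\Fp)\ne0$.
For a set $S$ of places, let $G_{K,S}$ be the largest quotient of $G_K$ which is unramified at the finite places outside $S$.

\begin{theorem}\label{thm:density}
Let $S$ be any set of places of $K$.
For every minimal model of $\Cb(G_{K,S},\Fp)$, the set of $v\in S\cap P$ for which
\[
\loc_v\circ\, m_3\colon H^1(G_{K,S},\Fp)^{\otimes3}\longrightarrow H^2(K_v,\Fp)
\]
is zero has Dirichlet density zero.
In particular, $\Cb(G_{K,S},\Fp)$ is not $A_3$-formal whenever $S\cap P$ has positive upper Dirichlet density.
\end{theorem}

Taking for $S$ the set of all places recovers \cite[Theorem 1.4]{PQ}.

\subsection{Outline of the proof of Theorem \ref{thm:finite}}

A minimal model gives a presentation of $\Fp[\![G]\!]$ in which $m_n$ records the terms of degree $n$ in the relations.
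Part (ii) follows by restricting these relations to a suitable line.
For part (i), we have to find coordinates in which the relations have bounded degree.
Using Chebotarev's theorem, we choose generators of $G$ which include infinitely many tame inertia generators $\tau_v$ with prescribed Frobenius $\sigma_v$.
We then replace the usual substitution $\tau_v=1+x_v$ by $\tau_v=1+x_v+w$, where $w$ is a word in earlier variables.
The tame relation at $v$ now expresses the commutator of $w$ with the linear part of $\sigma_v$ through words which are longer or involve later variables.
As $w$ and $\sigma_v$ vary, we can eliminate all commutator terms of degree at least five.
What is left of a relation is a $q$-th power, and the same primes reduce it to degrees $q$ and $2q$.

\begin{remark}
The proof of Theorem \ref{thm:density} takes its key step from \cite[Section 7]{PQ}: one evaluates $m_3$ on a tensor $r\otimes c$, with $c$ ramified at $v$, and applies local duality.
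We replace the use of governing fields, which \cite{PQ} adapts from \cite{MMRT}, by a dimension count.
The link between $A_\infty$-operations and relations is well known, see \cite{LPWZ,Po,WE,PQ2}.
We include proofs because $H^1$ is infinite-dimensional and real places are allowed.
The obstruction in arity $q$ is a form of Kraines's relation between Massey powers and Bocksteins \cite{Kraines}, and its local version appears in \cite{Po,PQ2}.
Presentations of Galois groups by inertia generators and tame relations go back to Koch \cite{Koch}.
\end{remark}

\subsection{Content}
Section \ref{sec:criterion} translates the vanishing of operations into a condition on presentations.
Section \ref{sec:density} proves Theorem \ref{thm:density}.
In Section \ref{sec:generators}, we choose generators and prove the lower bounds involving $q$.
Section \ref{sec:finite} completes the proof of Theorem \ref{thm:finite}, and Section \ref{sec:single} that of Theorem \ref{thm:essential}.

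\section{A criterion for the vanishing of higher operations}\label{sec:criterion}

Our reference for $A_\infty$-algebras is \cite{Keller}.
Consider a minimal model of the mod-$p$ cochains of a profinite group.
Let $\Bh=\bigoplus_{n\ge0}(H^1)^{\otimes n}$ be the tensor coalgebra, with positive part $\Bh_+$ and reduced deconcatenation $\bar\Delta$.
The operations combine to a map $m\colon\Bh\to H^2$.
Applying $m$ to all blocks of consecutive factors gives the bar differential $\partial\colon\Bh\to\Bh\otimes H^2\otimes\Bh$.
We use the sign convention of the bar construction, which does not affect the vanishing of any component.
The identities for $f=(f_1,f_2,\dots)$ on inputs of degree one then read
\begin{equation}\label{eq:morphism}
\delta f(t)+(f\cup f)(\bar\Delta t)=f(\partial t)\qquad\text{for }t\in\Bh_+.
\end{equation}

Let $G=\Gal(K(p)/K)$ be the maximal pro-$p$ quotient of $G_K$.
The field $K(p)$ contains the cyclotomic $\Z_p$-extension of $K$, and it contains $\mu_4$ if $p=2$.
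Hence $G_{K(p)}$ has $p$-cohomological dimension at most one, see \cite[II, \S3.3]{Serre}.
It also has no character of order $p$.
By the Hochschild--Serre spectral sequence, $\Cb(G,\Fp)\to\Cb(G_K,\Fp)$ is a quasi-isomorphism, so we may work with $G$.

We disregard real places when $p$ is odd.
For $p=2$, we fix a complex conjugation $c_v\in G$ for each real place $v$.
The map $H^i\to\bigoplus_{v\text{ real}}H^i(K_v,\Fp)$ is surjective for $i\ge1$ by weak approximation, and it is bijective for $i\ge3$ by \cite[Theorem 8.6.10]{NSW}.

\begin{notn}
Subgroups, ideals and spans in profinite objects are always taken to be closed.
We write $G'$ for the commutator subgroup, $X=(H^1)^\vee=G/G^pG'$, and $\bar g\in X$ for the image of $g\in G$.
Let
\[
T\coloneqq\Bh^\vee=\prod_{n\ge0}T_n
\]
be the complete tensor algebra on $T_1=X$, with its profinite topology and its augmentation ideal $\mm$.
For a set $\Sigma$ of non-negative integers, we put $T_\Sigma=\prod_{n\in\Sigma}T_n$.
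We will use that surjections of profinite vector spaces have continuous linear sections, and that such a section can be prescribed on a closed subspace.
\end{notn}

\begin{definition}
Let $I$ be the augmentation ideal of $\Fp[\![G]\!]$.
A \emph{presentation} is a continuous surjection $\theta\colon T\to\Fp[\![G]\!]$ of augmented algebras which induces the identity on $X=I/I^2$.
We write $J=\ker\theta$ and $J^+=\mm J+J\mm$.
We call $\theta$ \emph{adapted} if $\theta(\bar c_v)=c_v-1$ for every real place $v$.
\end{definition}

\begin{proposition}\label{prop:model-to-presentation}
Every minimal model of $\Cb(G,\Fp)$ determines a presentation whose kernel is generated by the elements $\lambda\circ m\in T$ for $\lambda\in(H^2)^\vee$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by these elements.
It is the annihilator of the subcoalgebra $D=\ker\partial$.
Define $\rho\colon G\to1+\mm$ by $\rho(g)(t)=f(t)(g)$ for $t\in\Bh_+$.
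By \eqref{eq:morphism}, we have $\bigl(\rho(g)\rho(h)-\rho(gh)\bigr)(t)=f(\partial t)(g,h)$.
Thus $\rho$ induces a continuous algebra homomorphism $\Fp[\![G]\!]\to T/J$.
It is the identity on $X$, and hence surjective.
Its dual is an injective map of coalgebras from $D$ to the continuous functions on $G$, given by $f$ on $D_+=D\cap\Bh_+$.
It remains to show that this map is onto.

Every continuous function on $G$, viewed as a functional on $\Fp[\![G]\!]$, vanishes on some $I^{k+1}$.
We prove by induction on $k$ that every such function $\phi$ with $\phi(1)=0$ lies in $f(D_+)$.
For $k=1$, we have $\phi\in H^1$.
In general, $-\delta\phi$ is the function $(g,h)\mapsto\phi((g-1)(h-1))$.
By induction, it equals $(f\cup f)(z)$ for some $z\in D_+\otimes D_+$.
The cocycle condition gives $(\bar\Delta\otimes1)z=(1\otimes\bar\Delta)z$, so $z=\bar\Delta t$ for some $t\in\Bh_+$.
Since $\bar\Delta t\in D_+\otimes D_+$, the terms of $\partial t$ which come from proper blocks vanish, and $\partial t=1\otimes m(t)\otimes1$.
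Now \eqref{eq:morphism} gives $\delta(f(t)-\phi)=f_1(m(t))$.
It follows that $m(t)=0$.
Hence $t\in D_+$ and $f(t)-\phi\in H^1\subset f(D_+)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $2\in\Sigma$, and suppose that some adapted presentation $\theta$ satisfies $J\subset T_\Sigma+J^+$.
Then $\Cb(G,\Fp)$ has a strictly unital minimal model with $m_n=0$ for all $n\notin\Sigma$.
\end{proposition}

\begin{proof}
We work with the non-unital algebra of normalised cochains of positive degree, and adjoin a strict unit at the end.
Choose any minimal model, and let $(\Omega,d)$ be the graded dual of its bar construction.
This is the complete free algebra on the spaces $X_i=(H^{i+1})^\vee$, placed in homological degrees $i\ge0$.
Any continuous linear sections $s_i\colon X_i\to\Omega_i$ of the projections to the linear parts, with values in the augmentation ideal, form a new system of free generators.
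They define an $A_\infty$-isomorphic minimal model, in which $m_n$ is dual to the part of word length $n$ of the maps $d\circ s_i$, written in the new generators.

Let $v$ be a real place.
The normalised cochains of $\angles{c_v}$ form a polynomial algebra on one generator of degree one, with zero differential.
Composing $f$ with restriction to $\angles{c_v}$ therefore gives elements $e_{v,i}\in\Omega_i$ with
\begin{equation}\label{eq:real}
de_{v,i}=\sum_{j+k=i-1}e_{v,j}e_{v,k}.
\end{equation}
Here $e_{v,0}=\rho(c_v)-1$, and the linear part of $e_{v,i}$ is $\loc_v\in X_i$.
As $v$ varies, these linear parts are independent, and they form a basis of $X_i$ if $i\ge2$.

Proposition \ref{prop:model-to-presentation} identifies $\Omega_0/d\Omega_1$ with $\Fp[\![G]\!]$.
Let $s_0$ be a continuous linear lift of $\theta|_X$.
Since $\theta$ is adapted, we can arrange that $s_0(\bar c_v)=e_{v,0}$.
In the new generators, we have $\Omega_0=T$, $d\Omega_1=J$ and $d(\mm\Omega_1+\Omega_1\mm)=J^+$.
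The hypothesis therefore says that the closed subspace $d^{-1}(T_\Sigma)$ of $\Omega_1$ surjects onto $X_1$.
This subspace contains the $e_{v,1}$, by \eqref{eq:real}.
We choose $s_1$ with values in it and with the $e_{v,1}$ in its image.
For $i\ge2$, we take the $e_{v,i}$ as generators.
Then $d$ is zero in degree $0$, involves only word lengths in $\Sigma$ in degree $1$, and is quadratic on all other generators.
\end{proof}

\section{Failure of \texorpdfstring{$A_3$}{A3}-formality at almost every prime}\label{sec:density}

In this section, $H^i$ denotes $H^i(G_{K,S},\Fp)$.
For a finite place $v$, we put $E_v=H^1(K_v,\Fp)/H^1_{\nr}(K_v,\Fp)$.
This space is nonzero for $v\in P$.

\begin{lemma}\label{lem:finiteness}
There is a constant $C$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every set $S_0$ of finite places, the cokernel of $H^1(G_{K,S_0},\Fp)\to\bigoplus_{v\in S_0}E_v$ has dimension at most $C$.
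\item For every finite set $S_0$ of finite places, the classes in $H^2$ which vanish at all finite places outside $S_0$ form a space of dimension at most $|S_0|+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (i) for the set of all finite places.
By class field theory, the dual map sends $\prod_v\mathcal O_v^\times/\mathcal O_v^{\times p}$ to the id\`ele class group modulo $p$-th powers.
Its kernel is contained in the image of the finite group
$\{z\in K^\times: p\mid\operatorname{ord}_v(z)\text{ for all finite }v\}/K^{\times p}$.

For (ii), let $N$ be the kernel of $G_K\to G_{K,S}$.
It is normally generated by the inertia groups at the finite places outside $S$.
Hence $H^1(N,\Fp)^{G_K}$ embeds in $\bigoplus_{v\notin S}E_v$.
By (i) and the five-term exact sequence, $H^2\to H^2(G_K,\Fp)$ has finite kernel.
Moreover, $H^2(G_K,\Fp)$ embeds in $\bigoplus_vH^2(K_v,\Fp)$, by the Hasse principle for the Brauer group of $K(\mu_p)$.
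Each summand has dimension at most one, and there are finitely many infinite places.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume that $S\cap P$ is infinite.
Let $Z$ be the set of $v\in S\cap P$ at which $\loc_v\circ\, m_3$ vanishes on $(H^1)^{\otimes3}$.
For a subspace $V\subset H^1$, we write $R_V=\ker(V\otimes V\to H^2)$.
Choose a large finite set $S_0\subset S\cap P$, and put $V=H^1(G_{K,S_0},\Fp)$ and $d=\dim V$.
The cup product of two unramified local classes is zero.
Thus Lemma \ref{lem:finiteness} gives
\begin{equation}\label{eq:dimensions}
d\ge|S_0|-C\quad\text{and}\quad\dim(V\cup V)\le d+2C.
\end{equation}

Consider the finite group $\mathbb U_2(V)=1+V^\vee+R_V^\vee$ of \cite[Section 3]{PQ}.
In it, the product of two elements of $V^\vee$ is their tensor product restricted to $R_V$, and products of higher degree are zero.
By \eqref{eq:morphism}, the maps $f_1|_V$ and $f_2|_{R_V}$ are the coordinates of a homomorphism $\rho_V\colon G_{K,S}\to\mathbb U_2(V)$.
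Its image $\Gamma$ surjects onto $V^\vee$.
For $\xi\in V^\vee$, put $V_\xi=\ker\xi$.
We call $1+\xi+\zeta\in\Gamma$ \emph{exceptional} if $\zeta$ vanishes on $R_{V_\xi}$.
This property is invariant under conjugation.

We first show that all but finitely many $v\in Z$ have exceptional Frobenius.
Let $S_\xi$ be the set of places in $(S\cap P)\setminus S_0$ whose Frobenius in $V^\vee$ is $\xi$.
For $a\in V_\xi$ and $c\in H^1(G_{K,S_\xi},\Fp)$, the class $a\cup c$ vanishes at every finite place outside $S_0$.
Indeed, $a$ is locally zero at $S_\xi$, and both classes are unramified at the remaining places.
By Lemma \ref{lem:finiteness}(ii), the classes $c$ with $V_\xi\cup c=0$ have finite codimension in $H^1(G_{K,S_\xi},\Fp)$.
By Lemma \ref{lem:finiteness}(i), for all but finitely many $v\in S_\xi$, one of these classes $c$ is ramified at $v$.

Take such a place $v$ and such a class $c$, and assume that $\rho_V$ is unramified at $v$.
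Let $r=\sum_ia_i\otimes b_i\in R_{V_\xi}$, with $a_i,b_i\in V_\xi$.
Applying \eqref{eq:morphism} to $r\otimes c$ gives
\[
m_3(r\otimes c)=\Bigl[\,f_2(r)\cup c+\sum_ia_i\cup f_2(b_i\otimes c)\Bigr].
\]
On $G_{K_v}$, the $a_i$ are zero and $f_2(r)$ is an unramified character.
By local duality, its product with the ramified character $c$ vanishes only if $f_2(r)$ vanishes on Frobenius.
If $v\in Z$, this holds for every $r$, so the Frobenius of $v$ is exceptional.

It remains to count the exceptional elements.
The commutator subgroup $\Gamma'$ is the subspace of $R_V^\vee$ spanned by the restrictions of the forms $\eta\otimes\eta'-\eta'\otimes\eta$, for $\eta,\eta'\in V^\vee$.
A tensor annihilated by all these forms is symmetric.
By \eqref{eq:dimensions}, the image of $\Gamma'$ in $R_{V_\xi}^\vee$ therefore has dimension at least
\[
e(d)\coloneqq(d-1)^2-(d+2C)-\tfrac12d(d+1).
\]
In each coset of $\Gamma'$, the proportion of exceptional elements is thus at most $p^{-e(d)}$.
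By Chebotarev's theorem, $Z$ has upper Dirichlet density at most $p^{-e(d)}$.
This tends to zero as $S_0$ grows.
\end{proof}

\section{Tame generators and power relations}\label{sec:generators}

We return to the group $G=\Gal(K(p)/K)$.
We write $(g,h)=ghg^{-1}h^{-1}$ in groups and $[x,y]=xy-yx$ in algebras.

\begin{notn}
For $v\in P$, let $\tau_v,\sigma_v\in G$ be the images of a generator of tame inertia and of a Frobenius lift, so that $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{\Nm v}$.
Let $q_v\ge q$ be the $p$-part of $\Nm v-1$, and let $e_v=q_v/(\Nm v-1)\in\Z_p^\times$.
Then
\begin{equation}\label{eq:tame}
\tau_v^{q_v}=(\sigma_v,\tau_v)^{e_v}.
\end{equation}
Let $\chi\colon G\to1+q\Z_p$ be the pro-$p$ part of the cyclotomic character, and let $u\in H^1$ be the reduction of $(\chi-1)/q$ modulo $p$.
By the definition of $q$, we have $u\ne0$.
Moreover, $u(\tau_v)=0$, and $q_v=q$ if and only if $u(\sigma_v)\ne0$.
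If $u(\sigma_v)=1$, then $e_v\equiv1\pmod p$.
Finally, let $G_q=\{g\in G:g^q\in G'\}$, and let $Y\subset X$ be the image of $G_q$.
\end{notn}

The degree $[K(\mu_p):K]$ is prime to $p$.
Hence, by Chebotarev's theorem, every nonempty open subset of $X$ contains $\bar\sigma_v$ for infinitely many $v\in P$.
In particular, both $q_v=q$ and $q_v>q$ occur.

\begin{lemma}\label{lem:characters}
Every class in $H^1$ lifts to $\Hom(G,\Z/q)$.
For every $v\in P$, there is a class $\psi_v\in H^1$ with $\psi_v(\tau_v)\ne0$ such that $\psi_v(Y)=0$ if $q_v>q$.
\end{lemma}

\begin{proof}
The first assertion holds over $K(\mu_p)$ by Kummer theory, and it descends to $K$ by corestriction.
The place $v$ splits completely in $K(\mu_{q_v})$.
Choose an element of this field with valuation one at one place above $v$ and valuation zero at the others.
The corestriction of its Kummer character is a homomorphism $G\to\Z/q_v$ which sends $\tau_v$ to a generator.
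Let $\psi_v$ be its reduction modulo $p$.
The image of $G_q$ in $\Z/q_v$ is killed by $q$, so it is zero modulo $p$ if $q_v>q$.
\end{proof}

\begin{lemma}\label{lem:generators}
There are a sequence $g_0,g_1,\ldots\to1$ in $G$, whose images form a topological basis of $X$, and a set $\Ih$ of positive integers with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $i\in\Ih$, we have $g_i=\tau_{v(i)}$ with $v(i)\in P$.
Every nonempty open subset of $X$ contains $\bar\sigma_{v(i)}$ for infinitely many $i\in\Ih$.
\item Each $c_v$ is one of the $g_i$ with $i\notin\Ih$, and $u(g_0)\ne0$.
\item The space $Y$ is spanned by the $\bar g_i$ with $g_i\in G_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\gamma_1,\gamma_2,\ldots\in G$ and $a_1,a_2,\ldots\in H^1$ such that $a_j(\gamma_j)\ne0$ and $a_j(\gamma_k)=0$ for $k>j$.
We begin with the $c_v$ and with classes dual to them.
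Then we run through a countable basis of nonempty open sets $U\subset X$, visiting each infinitely often.
At each step, we choose $v\in P$ with $\bar\sigma_v\in U$ at which the previous $a_j$ are unramified, and we append $\tau_v$ and $\psi_v$.
The chosen places are distinct, so $\gamma_j\to1$.

By triangularity, evaluation at the $\gamma_j$ maps $H^1$ onto $\bigoplus_j\Fp$.
Thus the $\bar\gamma_j$ are topologically independent.
By the same argument and Lemma \ref{lem:characters}, those of the form $\bar\tau_v$ with $q_v>q$ are independent in $X/Y$.
All other $\gamma_j$ lie in $G_q$.
Complete the latter family to a topological basis of $Y$, and the former to one of $X/Y$.
Lift the added vectors along continuous sections of $G_q\to Y$ and $G\to X/Y$ which send $0$ to $1$.
Some generator has nonzero image under $u$.
It is not one of the chosen $\tau_v$, and we give it the index $0$.
\end{proof}

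We fix such a sequence.
Let $F$ be the free pro-$p$ group on a sequence converging to $1$, again denoted by $g_0,g_1,\dots$, and let $\Rh$ be the kernel of $F\to G$.
By Lemma \ref{lem:characters}, the inclusion $\Hom(G,\Z/q)\subset\Hom(F,\Z/q)$ is onto modulo $p$, and hence is an equality.
So every $r\in\Rh$ can be written as
\[
r=g^qc^{-1}\quad\text{with }g\in F\text{ and }c\in F'.
\]
Since $F/F'$ is torsion-free, $r\mapsto\bar g$ is a well-defined continuous homomorphism.
It induces an isomorphism
\begin{equation}\label{eq:Y}
\Rh/(\Rh\cap F^{pq}F')\cong Y.
\end{equation}

For every sequence $\epsilon_i\to0$ in $\mm^2$, the substitution
\begin{equation}\label{eq:substitution}
g_i=1+\bar g_i+\epsilon_i
\end{equation}
identifies $\Fp[\![F]\!]$ with $T$.
Indeed, it is the Magnus isomorphism followed by a continuous endomorphism of $T$ which is the identity on each $\mm^n/\mm^{n+1}$.
We obtain a presentation, and every presentation arises in this way.
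Its kernel $J$ is generated by the elements $r-1$ with $r\in\Rh$.
Hence $r\mapsto r-1$ is a continuous surjective homomorphism $\Rh\to J/J^+$.
Let $\cc$ be the commutator ideal of $T$.
For $r=g^qc^{-1}$, we have
\begin{equation}\label{eq:relator}
r-1\equiv g^q-c\pmod{J^+},\qquad r-1\equiv(g-1)^q\pmod{\cc}.
\end{equation}

\begin{proposition}\label{prop:powers}
In every minimal model, there is a class $a\in H^1$ with $m_q(a,\dots,a)\ne0$.
For every $v\in P$ with $q_v>q$, there is an integer $n$ with $2q\le n\le q_v$ and $m_n(\psi_v,\dots,\psi_v)\ne0$.
In particular, $m_{2q}$ is essential if $p=2$ and $K(\mu_{2q})\ne K(\mu_{4q})$.
For $p=2$, the latter condition holds whenever $q\ge4$.
\end{proposition}

\begin{proof}
For $a\in H^1$, consider the continuous algebra homomorphism
\[
\ev_a\colon T\to\Fp[\![t]\!],\qquad\phi\mapsto\sum_n\phi(a^{\otimes n})\,t^n.
\]
Take the presentation of Proposition \ref{prop:model-to-presentation}.
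If $\ev_a(J)\ne0$, then $\ev_a(J)=(t^n)$, where $n$ is the least integer with $m_n(a,\dots,a)\ne0$.
Let $a=\psi_v$.
The relator given by \eqref{eq:tame} shows that $\ev_a(J)$ contains an element of order exactly $q_v$.
Thus $n\le q_v$.
For an arbitrary relator $r=g^qc^{-1}$, we have $\ev_a(r-1)\equiv a(\bar g)t^q\pmod{t^{2q}}$ by \eqref{eq:relator}, and $\bar g\in Y$.
Hence $n=q$ if $q_v=q$, and $n\ge2q$ if $q_v>q$.

If $p=2$ and $K(\mu_{2q})\ne K(\mu_{4q})$, then Chebotarev's theorem gives a place with $q_v=2q$.
If $p=2$ and $q\ge4$, then $\chi(G)=1+q\Z_2$, so these two fields differ.
\end{proof}

\section{A minimal model with finitely many operations}\label{sec:finite}

\begin{notn}
We use the topological basis $x_0=\bar g_0/u(g_0)$ and $x_i=\bar g_i-u(g_i)x_0$, for $i\ge1$, of $X$.
Then $u$ is the coefficient of $x_0$, and $x_i=\bar g_i$ for $i\in\Ih$.
We call the $x_i$ \emph{letters}.
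The algebra $T$ consists of all formal sums of words, with the product topology.
The ideal $\cc$ is spanned by the differences of words which are rearrangements of each other.

A nonempty word $w$ has a length $|w|$ and a \emph{height} $h(w)$, which is the largest index of a letter in $w$.
Its \emph{bidegree} is $(h(w),|w|)$.
We order bidegrees lexicographically, and we write $T_{>(h,n)}$ for the span of the words of bidegree greater than $(h,n)$.

For $i\in\Ih$, we write $q_i=q_{v(i)}$ and $e_i=e_{v(i)}$, and we fix a lift $s_i\in F$ of $\sigma_{v(i)}$.
Let $\xi$ be a linear combination of $x_0,\dots,x_h$.
We say that $i\in\Ih$ has \emph{type} $(\xi,h)$ if $i>h$ and $\bar\sigma_{v(i)}\equiv\xi$ modulo the span of the letters of height greater than $h$.
By Lemma \ref{lem:generators}, there are infinitely many indices of each type.
\end{notn}

In all the presentations \eqref{eq:substitution} below, $\epsilon_i$ is zero unless it is specified, and it is specified only for $i\in\Ih$.
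These presentations are therefore adapted.
By \eqref{eq:tame}, we have
\begin{equation}\label{eq:ri}
r_i\coloneqq g_i^{q_i}-(s_i,g_i)^{e_i}\in J,\qquad r_i\equiv x_i^{q_i}+\epsilon_i^{q_i}\pmod\cc.
\end{equation}

\begin{lemma}\label{lem:leading}
Let $w$ be a word of bidegree $(h,l)$ with $l\ge2$.
Suppose that $i$ has type $(\xi,h)$, and that $\epsilon_i\equiv w$ modulo words of height greater than $h$.
Then
\[
r_i\equiv-e_i[\xi,w]\pmod{T_{>(h,l+1)}}.
\]
\end{lemma}

\begin{proof}
Set the letters of height greater than $h$ equal to zero.
Then $g_i=1+w$.
Hence $g_i^{q_i}=1+w^{q_i}$ and $(s_i,g_i)=1+[s_i,w]s_i^{-1}g_i^{-1}$.
All terms of $r_i$ now contain $w$, and so have height $h$.
Since $q_il>l+1$, the part of length at most $l+1$ is $-e_i[\xi,w]$.
\end{proof}

The next lemma allows us to argue with leading terms only.

\begin{lemma}\label{lem:triangular}
Let $M,W\subset T$ be closed subspaces, and assume that $M$ is the product of its bihomogeneous parts $M_{h,n}$.
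Suppose that each $M_{h,n}$ is spanned by elements which are congruent modulo $T_{>(h,n)}$ to elements of $M\cap W$.
Then $M\subset W$.
\end{lemma}

\begin{proof}
Otherwise, some continuous functional $\lambda$ vanishes on $W$ but not on $M$.
It is nonzero on only finitely many words, so there is a largest $(h,n)$ with $\lambda(M_{h,n})\ne0$.
Then $\lambda$ vanishes on $M\cap T_{>(h,n)}$ and on $M\cap W$.
The hypothesis gives $\lambda(M_{h,n})=0$, a contradiction.
\end{proof}

\begin{definition}
Let $x$ be a letter, and let $\alpha,w,\beta$ be words such that $\alpha xw\beta$ has bidegree $(h,n)$.
We call $\alpha[x,w]\beta$ a \emph{basic commutator} if $h(w)=h$, and either $|\alpha|+|\beta|=1$, or $|\alpha|=|\beta|=1$ and $x\ne x_0$.
\end{definition}

\begin{lemma}\label{lem:spanning}
For $n\ge5$, the basic commutators of bidegree $(h,n)$ span $\cc_{h,n}$.
\end{lemma}

\begin{proof}
Write $\sim$ for congruence modulo their span.
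We have to show that all rearrangements of a word of bidegree $(h,n)$ are congruent.
Put $l=n-1$.
For a sequence $y=(y_1,\dots,y_l)$ of letters of height at most $h$, and for $0\le k\le l$, put
\[
\angles{y}_k=y_{k+1}\cdots y_l\;x_h\;y_1\cdots y_k.
\]
Fix $1\le k\le l-2$, and display only the entries of $y$ in positions $k,k+1,k+2$.
With $w=y_{k+3}\cdots y_l\,x_h\,y_1\cdots y_{k-1}$, we have $\angles{A,B,C}_k=BCwA$ and $\angles{A,B,C}_{k+1}=CwAB$.
The basic commutators $[B,Cw]A$, $B[C,wA]$ and $B[C,w]A$ give
\[
\angles{A,B,C}_k\sim\angles{B,A,C}_{k+1}\sim\angles{A,C,B}_{k+1}\sim\angles{C,A,B}_{k+1},
\]
where the last congruence requires $C\ne x_0$.
The second congruence allows us to rotate the three entries of $\angles{\,\cdot\,}_{k+1}$.
The last one allows us to exchange the first two entries unless both are $x_0$, and in that case the exchange does nothing.
So the class of $\angles y_{k+1}$ is invariant under all permutations of the three entries.
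The first congruence then gives $\angles y_k\sim\angles y_{k+1}$.

Letting $k$ vary, we see that, for $1\le k\le l-1$, the class of $\angles y_k$ depends neither on $k$ nor on the order of the $y_i$.
The cases $k=0$ and $k=l$ reduce to these by means of $y_1[y_2,\,y_3\cdots y_lx_h]$ and $[y_{l-1},\,x_hy_1\cdots y_{l-2}]y_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Part (ii) follows from Proposition \ref{prop:powers}.
For part (i), put $\Sigma=\{2,3,4,q,q+1,q+2,2q\}$.
We choose pairwise distinct indices in $\Ih$ and define the $\epsilon_i$ as follows.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each word $w$ with $|w|\ge2$, choose $j(0,w)$ of type $(x_0,h(w))$.
For $1\le k\le h(w)$, choose $j(k,w)$ of type $(x_0+x_k,h(w))$.
Put $\epsilon_{j(k,w)}=w$ for $0\le k\le h(w)$.
\item For each word $w$ with $|w|\ge3$, choose $i(w)$ of type $(x_0,h(w))$.
Write $w=yw'$ or $w=w'y$, where $y$ is a letter and $h(w')=h(w)$.
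Put $\epsilon_{i(w)}=y(x_{j(0,w')}+w')$ or $\epsilon_{i(w)}=(x_{j(0,w')}+w')y$, respectively.
\end{enumerate}
Each word occurs in only finitely many $\epsilon_i$.
Thus $\epsilon_i\to0$, and we obtain an adapted presentation.
All chosen indices satisfy $q_i=q$ and $e_i\equiv1\pmod p$.
Let $W=T_\Sigma+J^+$.
By Proposition \ref{prop:criterion}, it suffices to show that $J\subset W$.

We first prove that $\cc\subset W$.
Consider the following elements of $J$, with their reductions modulo $\cc$ computed from \eqref{eq:ri}:
\begin{align*}
R_{k,w}&\coloneqq r_{j(0,w)}-r_{j(k,w)}\equiv x_{j(0,w)}^q-x_{j(k,w)}^q&&\text{for }|w|\ge2,\ 1\le k\le h(w),\\
R_{0,w}&\coloneqq y^qr_{j(0,w')}-r_{i(w)}\equiv-x_{i(w)}^q&&\text{for }|w|\ge3.
\end{align*}
Denote the right-hand sides by $\pi_{k,w}$.
Their terms have length $q$ and height greater than $h(w)$.
By Lemma \ref{lem:leading}, the terms of $y^qr_{j(0,w')}$ have bidegree at least $(h(w),|w|+q)$.
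The same lemma therefore gives, in both cases,
\[
R_{k,w}\equiv[x_k,w]\pmod{T_{>(h(w),|w|+1)}}.
\]
Let $\alpha[x_k,w]\beta$ be a basic commutator of bidegree $(h,n)$ with $n\ge5$.
Then $|w|\ge2$, and $|w|\ge3$ if $k=0$, so $R_{k,w}$ is defined.
The element $\alpha(R_{k,w}-\pi_{k,w})\beta$ lies in $\cc$ and is congruent to $\alpha[x_k,w]\beta$ modulo $T_{>(h,n)}$.
It also lies in $W$, because $\alpha R_{k,w}\beta\in J^+$ and $\alpha\pi_{k,w}\beta$ has degree $q+1$ or $q+2$.
For $n\le4$, we have $\cc_{h,n}\subset T_\Sigma$.
Lemmas \ref{lem:triangular} and \ref{lem:spanning} now give $\cc\subset W$.

Next, we show that $w^q\in W$ for every nonempty word $w$.
If $|w|\le2$, then $w^q\in T_\Sigma$.
Otherwise, write $w=yw'$ with $y$ a letter.
By \eqref{eq:ri},
\[
w^q\equiv y^qr_{j(0,w')}-y^qx_{j(0,w')}^q\pmod\cc.
\]
The first term lies in $J^+$, and the second has degree $2q$.

Taking $q$-th powers is continuous and $\Fp$-linear on $T/\cc$.
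Hence $\phi^q\in W$ for every $\phi\in\mm$.
By \eqref{eq:relator}, we get $r-1\in W$ for every $r\in\Rh$, and therefore $J\subset W$.
\end{proof}

\section{Removal of a single operation}\label{sec:single}

It remains to consider the arities $4$, $q+1$, $q+2$ and $2q$.
In this section, we fix $n$, let $\Sigma$ consist of all non-negative integers except $n$, and put $W=T_\Sigma+J^+$.
Thus $W$ contains the degree-$n$ component of every element of $J^+$.
By Proposition \ref{prop:criterion}, $m_n$ is not essential if $J\subset W$ for some adapted presentation.

\begin{proposition}\label{prop:remove-one}
Let $q\ge3$.
Suppose that $n=q+2$, or that $p$ is odd and $n=2q$.
Then $m_n$ is not essential.
\end{proposition}

\begin{proof}
Note that $5\le n\le pq$.
For each word $w$ of length $n-2$ or $n-3$ and each $0\le k\le h(w)$, choose an index $j(k,w)$ of type $(x_k,h(w))$, all distinct, and put $\epsilon_{j(k,w)}=w$.

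Let $\alpha[x_k,w]\beta$ be a basic commutator of bidegree $(h,n)$, and let $j=j(k,w)$.
Modulo $\cc$, we have $\alpha r_j\beta\equiv\alpha(x_j^{q_j}+w^{q_j})\beta$.
The right-hand side has no term of degree $n$.
Indeed, if $k\ge1$, then $q_j\ge pq\ge n$, so both terms have degree greater than $n$.
If $k=0$, their degrees are $q+1<n$ and $q(n-2)+1>n$.
Hence the degree-$n$ component of $\alpha r_j\beta$ lies in $\cc\cap W$.
By Lemma \ref{lem:leading}, it is congruent to $-e_j\alpha[x_k,w]\beta$ modulo $T_{>(h,n)}$.
Lemmas \ref{lem:triangular} and \ref{lem:spanning} give $\cc\subset W$.

Modulo $\cc$, a $q$-th power only has terms of degree divisible by $q$.
If $n=q+2$, then \eqref{eq:relator} therefore gives $J\subset W$.

Now let $p$ be odd and $n=2q$.
We have to show that the continuous homomorphism $\Rh\to T/W$, $r\mapsto r-1$, is zero.
It vanishes on $\Rh\cap F^{pq}F'$, since $\cc+\mm^{pq}\subset W$.
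By \eqref{eq:Y} and Lemma \ref{lem:generators}(iii), it remains to consider relators of the form $r=g_i^qc^{-1}$.
For these, $r-1\equiv\bar g_i^{\,q}+\epsilon_i^q\pmod\cc$.
This has no term of degree $2q$, because $\epsilon_i\in\mm^{n-3}\subset\mm^3$.
\end{proof}

For the last two arities, we use a smaller ideal than $\cc$.
Let $\ee$ be the ideal generated by the elements $[x,yz]$, for all letters $x,y,z$.
A subscript on an element will denote its homogeneous component of that degree.

\begin{lemma}\label{lem:even}
Suppose that each generator of $F$ has the form $(1+\phi)(1+\xi)$ in $T$, with $\phi\in T_2$ and $\xi\in X$.
Then the following hold in $T/\ee$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $g\in F$, the element $g^q$ only has components of degree divisible by $q$.
\item Every $c\in F'$ only has components of even degree, and $k\,c_{2k}=c_2\,c_{2k-2}$ for $k\ge1$.
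If $p=2$, then $c_{2k}=0$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $3$-cycles on consecutive positions generate the alternating group.
Hence, in $T/\ee$, a product of linear forms is invariant under even permutations of its factors.
It is invariant under all permutations if two factors coincide.
In particular, elements of even degree are central, and so is every element of the ideal $\mathfrak d$ generated by the squares of linear forms.
For $\xi,\eta\in X$, we have
\[
(1+\xi)(1+\eta)\equiv(1+\xi\eta)(1+\xi+\eta)\pmod{\mathfrak d}.
\]
Thus the elements $z(1+\xi)$, with $\xi\in X$ and $z\equiv1\pmod{\mm^2}$ central, form a closed submonoid of the profinite group $(T/\ee)^\times$.
This submonoid is a subgroup, so it contains the image of $F$.
The components of a central element are central.
For $g=z(1+\xi)$, we get $g^q=(\sum_kz_k^q)(1+\xi^q)$, which proves (i).

Since $[\xi,\eta]\xi=[\xi,\eta]\eta=0$, we have $(1+\xi,1+\eta)=1+[\xi,\eta]$.
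Every $c\in F'$ is therefore a limit of finite products of elements $1+\omega$, where each $\omega=[\xi,\eta]$ is central and has square zero.
The components of such a product are the elementary symmetric polynomials in the $\omega$, and these satisfy the stated recursion.
Finally, $\omega\zeta^2=0$ for all $\zeta\in X$, and hence $\omega(\zeta\zeta'+\zeta'\zeta)=0$ for all $\zeta,\zeta'\in X$.
For $p=2$, this says that the product of any two of the $\omega$ is zero.
\end{proof}

\begin{proposition}\label{prop:remove-two}
Let $q\ge4$, and let $n\in\{4,q+1\}$ with $n\ne q$.
Then $m_n$ is not essential.
\end{proposition}

\begin{proof}
For each word $w$ of length two and each $0\le k\le h(w)$, choose an index $j=j(k,w)$ of type $(x_k,h(w))$, all distinct, and put $\epsilon_j=w+wx_j$.
Then $g_j=(1+w)(1+x_j)$, so Lemma \ref{lem:even} applies.

Let $J_3$ be the projection of $J$ to $T_3$.
Since $q\ge4$, the cubic component of $r_{j(k,w)}$ lies in $\ee\cap J_3$.
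By Lemma \ref{lem:leading}, it is congruent to $-e_j[x_k,w]$ modulo $T_{>(h(w),3)}$.
The identity $[x,yz]+[y,zx]+[z,xy]=0$ shows that $\ee_{h,3}$ is spanned by the $[x_k,w]$ with $k\le h(w)=h$.
By Lemma \ref{lem:triangular}, we get $\ee\cap T_3\subset J_3$.
Since $\ee$ is generated in degree three and $n\ge4$, it follows that $\ee\subset W$.

By \eqref{eq:relator}, it suffices to show that $\varrho_n\in W$ for every element $\varrho=g^q-c$ of $J$ with $g\in F$ and $c\in F'$.
Neither $2$ nor $n$ is divisible by $q$.
So Lemma \ref{lem:even} gives $\varrho_2\equiv-c_2$ and $\varrho_n\equiv-c_n$ modulo $\ee$.
If $n$ is odd or $p=2$, then $\varrho_n\in\ee$.
Otherwise, $n=2k$ with $p\nmid k$, and $\varrho_n\equiv k^{-1}\varrho_2c_{n-2}\pmod\ee$.
The right-hand side is the degree-$n$ component of $k^{-1}\varrho\,c_{n-2}\in J^+$, so it lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:essential}]
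The set $P$ has positive density, so $m_3$ is essential by Theorem \ref{thm:density}.
The other listed operations are essential by Proposition \ref{prop:powers}.

Conversely, let $n$ satisfy the assumptions of the theorem and not be listed.
By Theorem \ref{thm:finite}(i), we may assume that $n\in\{4,q+1,q+2,2q\}$.
For $q=2$, no case remains.
For $q=3$, the remaining values $n=5,6$ are covered by Proposition \ref{prop:remove-one}.
For $q\ge4$, all remaining values are covered by Propositions \ref{prop:remove-one} and \ref{prop:remove-two}.
\end{proof}

\end{document}
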